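\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dnet}{\mathcal{N}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\define}{\coloneqq}
\newcommand{\dd}{\,\mathrm{d}}

\title{An Approximation Scheme for the\\ Minimum Cost Quickest Transshipment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quickest transshipments can be computed in strongly polynomial time, but finding a cheapest one is NP-hard.
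The approximation scheme of Fleischer and Skutella for flows over time with costs exceeds the time horizon, so its output need not be a quickest transshipment.
We give a fully polynomial-time approximation scheme that relaxes only the cost: the time horizon, the capacities and all supplies and demands are met exactly.
It rests on a structure theorem.
The capacity of each arc can be lowered to a step function with $\bigO(k\eps^{-2}\log^2\Gamma)$ pieces so that the instance stays feasible and every remaining transshipment costs at most $1+\eps$ times the optimum.
Here, $k$ is the number of terminals and $\Gamma$ bounds $1/\eps$ and the numbers in the input.
\end{abstract}

\section{Introduction}

In a flow over time, each arc delays the flow that crosses it, and its capacity limits the rate at which flow may enter.
Ford and Fulkerson~\cite{FF62} introduced the model and obtained maximum flows over time from static minimum cost flows.
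With several sources and sinks, the central task is the \emph{quickest transshipment problem}, in which given supplies and demands have to be satisfied as early as possible.
Hoppe and Tardos~\cite{HT00} solved it in strongly polynomial time.
Much faster algorithms were later found by Schl\"oter, Skutella and Tran~\cite{SST22} for fractional flows, and by Anapolska, van den Boom, B\"using and Gersing~\cite{ABBG25} for integral flows.

These algorithms return some quickest transshipment and give no control over its cost.
Asking for a cheapest one changes the problem drastically.
Klinz and Woeginger~\cite{KW04} proved that this is NP-hard already for one source and one sink, and Kamiyama~\cite{Kam26} recently proved PP-hardness in a fixed graph.
On the positive side, Skutella~\cite{Sku22} solved the problem with the two objectives in the opposite order, and Schl\"oter and Weismantel~\cite{SW22} showed that cheapest maximum flows can be chosen with a repeated structure if the time horizon is large.

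The closest earlier result is the approximation scheme of Fleischer and Skutella~\cite{FS07}.
Given a time horizon $T$, it computes a flow that costs at most the optimum for $T$, but needs time $(1+\eps)T$.
This yields neither a solution for $T$ nor an estimate of the optimal cost, since a free route may become usable just after the deadline.
The loss is most serious when $T$ is minimal, because then the instance has no time to spare.
We are not aware of an earlier polynomial-time algorithm that respects the time horizon and the capacities and approximates the cost within any constant factor.

\subsection*{Our Contribution}

We give a fully polynomial-time approximation scheme (FPTAS) for minimum cost transshipments over time that satisfies every constraint exactly (Theorem~\ref{thm:main}).
It applies to each feasible time horizon, including the minimum one, and hence to cheapest quickest transshipments and cheapest maximum flows over time.
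Polynomial dependence on $1/\eps$ cannot be replaced by polynomial dependence on $\log(1/\eps)$ unless $\mathrm{P}=\mathrm{PP}$~\cite{Kam26}.

The main difficulty is to show that a feasible and nearly optimal solution with a short description exists at all.
Exactly optimal flows cannot always be written as step functions of polynomial size unless $\mathrm{NP}=\mathrm{PP}$, again by~\cite{Kam26}.
Fleischer and Skutella simplify a flow by averaging it over time, which delays it.
We average \emph{cuts} instead, in a way that distorts only the costs.
A fixed-point argument then produces feasible capacities with few pieces (Theorem~\ref{thm:structure}).
This proof is not constructive, but it provides the comparison solution for a multiplicative weights algorithm that calls the algorithm by Hoppe and Tardos as a subroutine.
The search follows Littlestone's Winnow algorithm~\cite{Lit88} and treats upper bounds as Fleischer~\cite{Fle04} does for covering problems.

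Our flows may be fractional and may wait at intermediate nodes.
Neither freedom changes the optimal cost.
Section~\ref{sec:integral} shows that fractional rates are unavoidable for any algorithm that outputs step functions.

\section{Preliminaries}

A \emph{dynamic network} $\dnet$ is a directed graph $(V,A)$ with $m$ arcs, where each arc $a$ has a capacity $u_a\in\N$, a transit time $\tau_a\in\N_0$ and a cost $c_a\in\N_0$.
An \emph{instance} $(\dnet,b,T)$ also specifies balances $b\colon V\to\mathbb{Z}$ that sum to zero and a time horizon $T\in\N$.
We write $S^+$ and $S^-$ for the nodes with positive and negative balance, $S\define S^+\cup S^-$ for the set of \emph{terminals}, and $k\define|S|$.
Arcs with $\tau_a\geq T$ are useless and are deleted.
We abbreviate $\max\{x,0\}$ by $x^+$.

\begin{definition}[Transshipment]
Let $f_a\colon\R\to[0,u_a]$ be measurable and zero outside $[0,T-\tau_a)$ for each $a\in A$, and let $F_a(\theta)\define\int_{-\infty}^{\theta}f_a$.
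The \emph{inventory} of $v\in V$ at time $\theta$ is
\[
\inv_v(\theta)\define b(v)^+ +\sum_{a\text{ entering }v}F_a(\theta-\tau_a)-\sum_{a\text{ leaving }v}F_a(\theta).
\]
We call $f$ a \emph{transshipment} if $\inv_v\geq0$ on $[0,T]$ and $\inv_v(T)=(-b(v))^+$ for all $v$.
Its cost is $c(f)\define\sum_a c_aF_a(T)$.
It is \emph{integral} if each $f_a$ is a constant integer on each interval $[\theta,\theta+1)$ with $\theta\in\N_0$.
\end{definition}

An instance is \emph{feasible} if it has a transshipment, and $\OPT$ denotes the minimum cost.
Averaging the rates over unit intervals turns a transshipment into a static flow in the time-expanded network.
Hence $\OPT$ is an integer and is attained by an integral transshipment.
It is also attained without waiting at intermediate nodes~\cite{FS07}.

\begin{definition}[Cut]
A \emph{cut} is a vector $\alpha\in[0,T]^V$.
Its \emph{requirement} is $r(\alpha)\define\sum_{s\in X(\alpha)}b(s)$, where
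\[
X(\alpha)\define\{s\in S^+\mid\alpha_s=0\}\cup\{s\in S^-\mid\alpha_s<T\}.
\]
\end{definition}

\begin{lemma}\label{lem:cut}
Every transshipment $f$ and every cut $\alpha$ satisfy
\[
r(\alpha)\leq\sum_{a=(v,w)\in A}\bigl(F_a(\alpha_w-\tau_a)-F_a(\alpha_v)\bigr).
\]
\end{lemma}

\begin{proof}
The right-hand side equals $\sum_v\inv_v(\alpha_v)-b(S^+)$.
A source in $X(\alpha)$ contributes its supply to this sum, a sink outside $X(\alpha)$ contributes its demand, and all other inventories are nonnegative.
Since $b(S)=0$, we have $b(S^+\cap X(\alpha))-b(S^-\setminus X(\alpha))-b(S^+)=r(\alpha)$.
\end{proof}

We control the cost of a transshipment by lowering capacities.
The \emph{slots} of an arc $a$ are the integers in $\Theta_a\define\{0,\dots,T-\tau_a-1\}$.
An integral cut $\alpha$ \emph{contains} the slots
$J_a(\alpha)\define\{\theta\in\Theta_a\mid\alpha_v\leq\theta<\alpha_w-\tau_a\}$ of $a=(v,w)$.

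\begin{definition}[Profile]
A \emph{profile} $z$ assigns a value $z_a(\theta)\in[0,u_a]$ to each slot $\theta$ of each arc $a$.
A \emph{piece} of $z_a$ is a maximal interval of slots on which $z_a$ is constant.
We set
\[
c(z)\define\sum_{a\in A}c_a\sum_{\theta\in\Theta_a}z_a(\theta)
\qquad\text{and}\qquad
z(\alpha)\define\sum_{a\in A}\sum_{\theta\in J_a(\alpha)}z_a(\theta).
\]
An integral cut $\alpha$ is \emph{violated} if $z(\alpha)<r(\alpha)$, and $z$ is \emph{feasible} if no integral cut is violated.
\end{definition}

We write $f\leq z$ if $f_a(\theta)\leq z_a(\lfloor\theta\rfloor)$ for all $a$ and all $\theta\in[0,T-\tau_a)$.
In this case, $c(f)\leq c(z)$.
By Lemma~\ref{lem:cut}, the full profile $u$ of a feasible instance is feasible.

\subsection*{The Algorithm by Hoppe and Tardos}

We use the solution of the problem without costs as a black box.

\begin{theorem}[Hoppe and Tardos \cite{HT00}]\label{thm:ht}
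Given an instance, one can compute in polynomial time either an integral transshipment whose rates are step functions with polynomially many pieces, or an integral cut $\alpha$ with $u(\alpha)<r(\alpha)$.
\end{theorem}

In the second case, their algorithm finds a set $X\subseteq S$ whose net supply $b(X)$ exceeds the value of a maximum flow over time from $S^+\cap X$ to $S^-\setminus X$.
The cut $\alpha$ is a corresponding minimum cut over time, which the algorithm of Ford and Fulkerson provides~\cite{FF62}.
The faster implementation from~\cite{ABBG25} may be used in the first case.

Hoppe and Tardos also showed that time-dependent capacities can be simulated by additional terminals.
We need the following form of this fact and prove it in Appendix~\ref{apx:windows}.

\begin{lemma}\label{lem:oracle}
Given an instance and a rational profile $z$ as a list of pieces, one can compute in polynomial time either a violated cut or a transshipment $f\leq z$ whose rates are step functions.
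If $z$ is integral, then so is $f$.
\end{lemma}

It therefore suffices to find a cheap feasible profile with polynomially many pieces.

\section{Smoothing Chains of Cuts}\label{sec:smoothing}

From now on, we fix a feasible instance with $\OPT\geq1$ and a number $\eps\leq1/10$ with $1/\eps\in\N$.
Let
\[
\Gamma\define\max\Bigl\{\tfrac1\eps,\ m,\ T,\ \sum_a u_a,\ \sum_a c_a,\ \sum_s|b(s)|\Bigr\},
\qquad \Lambda\define\Gamma^7,\qquad \eta\define\Gamma^{-10}.
\]
Note that $\Gamma\geq10$ and $\OPT\leq\Gamma^3$.

\begin{definition}[Potential]
A \emph{potential} $\varphi$ assigns to each node $v$ a sequence
$0\leq\varphi_v(0)\leq\dots\leq\varphi_v(T-1)\leq\Lambda$.
The \emph{level} of a terminal $s$ is $y_s\define\varphi_s(0)$ if $s\in S^+$, and $y_s\define\varphi_s(T-1)$ if $s\in S^-$.
For a profile $z$, we set
\[
\Psi(\varphi,z)\define\sum_{s\in S}b(s)y_s-\sum_{a=(v,w)\in A}\ \sum_{\theta\in\Theta_a}z_a(\theta)\bigl(\varphi_v(\theta)-\varphi_w(\theta+\tau_a)\bigr)^+ .
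\]
\end{definition}

The potentials form a polytope, and $\Psi$ is continuous and concave in $\varphi$.
For an integral cut $\alpha$, let $\varphi^\alpha_v(\theta)$ be $\Lambda$ if $\theta\geq\alpha_v$ and $0$ otherwise.
Then
\begin{equation}\label{eq:cutpotential}
\Psi(\varphi^\alpha,z)=\Lambda\bigl(r(\alpha)-z(\alpha)\bigr).
\end{equation}
In general, the level sets of a potential form a chain of cuts, and $\Psi$ adds up their violations.

The profile that minimizes $\Psi(\varphi,z)+c(z)$ opens a slot of $a$ whenever the potential drops by more than $c_a$ across it.
It may switch exponentially often.
In this section, we construct a substitute that depends continuously on $\varphi$ and is still good enough for comparison with $\OPT$.
The next section shows that it changes only rarely.

Fix a potential $\varphi$.
We average each cut of its chain with cuts at nearby levels.
Since the requirement jumps at the levels of the terminals, the averaging window has to shrink near these levels.
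Its width is governed by
\[
d(\lambda)\define\Bigl(\sum_{s\in S}\frac1{d_s(\lambda)}\Bigr)^{-1},
\qquad\text{where}\quad d_s(\lambda)\define\sqrt{\eta^2+(\lambda-y_s)^2}.
\]
The function $d$ is positive, and $d$ and $d'$ are jointly continuous in $\lambda$ and $\varphi$.
We have $d\leq d_s$ and $|d'|\leq d^2\sum_sd_s^{-2}\leq1$.
Direct integration gives the last of the following three properties:
\begin{equation}\label{eq:d}
d(y_s)\leq\eta,\qquad |d'|\leq1,\qquad \int_{-\Lambda}^{\Lambda}\frac{\dd\lambda}{d(\lambda)}=\bigO(k\log\Gamma).
\end{equation}
Let $\xi$ be uniformly distributed on $[-\eps,\eps]$, and let
\[
\chi_\xi(\lambda)\define\lambda+\xi\,d(\lambda).
\]
This map is increasing, its derivative lies in $[1-\eps,1+\eps]$, and $\mathbb{E}[\chi_\xi'(\lambda)]=1$.
It sends $[-\Lambda,\Lambda]$ into $(-2\Lambda,2\Lambda)$, because $d\leq3\Lambda$ on that interval.
For $\lambda\in\R$, we define the \emph{smoothed cut} $\bar\alpha(\lambda)$ by
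\[
\bar\alpha_v(\lambda)\define\sum_{\theta=0}^{T-1}\Pr\bigl[\chi_\xi(\varphi_v(\theta))\leq\lambda\bigr].
\]
For an arc $a=(v,w)$ and a slot $\theta\in\Theta_a$, we set
\[
p_{a,\theta}\define\varphi_w(\theta+\tau_a),\qquad q_{a,\theta}\define\varphi_v(\theta)-c_a .
\]
Both numbers lie in $[-\Lambda,\Lambda]$ and are nondecreasing in $\theta$.
Finally, let
\[
e_a(\lambda)\define\sum_{\theta\in\Theta_a}\Bigl(\Pr\bigl[\chi_\xi(p_{a,\theta})\leq\lambda\bigr]-\Pr\bigl[\chi_\xi(q_{a,\theta})\leq\lambda\bigr]\Bigr).
\]
This function vanishes outside $[-2\Lambda,2\Lambda]$.
As $d$ is positive, it is jointly continuous in $\lambda$ and $\varphi$.

The next lemma is weak duality for the smoothed chain.
It is important that only the costs are distorted by the factor $1+\eps$, because the terms involving $b$ and $u$ can be much larger than $\OPT$.

\begin{lemma}\label{lem:duality}
Every potential satisfies
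$\displaystyle\sum_{s\in S}b(s)y_s\leq(1+\eps)\OPT+\sum_{a\in A}u_a\int_\R e_a^+ +\Gamma\eta$.
\end{lemma}

\begin{proof}
A source $s$ lies in $X(\bar\alpha(\lambda))$ if and only if $\lambda\leq y_s-\eps d(y_s)$.
A sink $s$ lies in this set if and only if $\lambda<y_s+\eps d(y_s)$.
Using $b(S)=0$ and~\eqref{eq:d}, we obtain
\begin{equation}\label{eq:requirement}
\int_\R r(\bar\alpha(\lambda))\dd\lambda=\sum_{s}b(s)y_s-\eps\sum_s|b(s)|\,d(y_s)\geq\sum_sb(s)y_s-\Gamma\eta .
\end{equation}

Consider an arc $a=(v,w)$ and let $c_a'\define(1+\eps)c_a$.
The first $\tau_a$ terms of $\bar\alpha_w(\lambda)$ sum to at most $\tau_a$, and the others are the terms $\Pr[\chi_\xi(p_{a,\theta})\leq\lambda]$.
Moreover, $\chi_\xi(q_{a,\theta})\leq\lambda$ implies $\chi_\xi(\varphi_v(\theta))\leq\lambda+c'_a$, since $\chi_\xi'\leq1+\eps$.
Therefore,
\[
\bar\alpha_w(\lambda)-\tau_a-\bar\alpha_v(\lambda+c_a')\leq e_a(\lambda).
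\]
Let $f$ be an optimal transshipment.
The function $F_a$ is nondecreasing and $u_a$-Lipschitz, so
\[
F_a(\bar\alpha_w(\lambda)-\tau_a)-F_a(\bar\alpha_v(\lambda))
\leq u_ae_a(\lambda)^+ +F_a(\bar\alpha_v(\lambda+c'_a))-F_a(\bar\alpha_v(\lambda)).
\]
The function $\lambda\mapsto F_a(\bar\alpha_v(\lambda))$ equals $0$ for $\lambda\leq-2\Lambda$ and $F_a(T)$ for $\lambda\geq2\Lambda$.
Thus, the difference of the last two terms has integral $c'_aF_a(T)$ over $\R$.
We sum over all arcs and apply Lemma~\ref{lem:cut} to each cut $\bar\alpha(\lambda)$.
This gives
\[
\int_\R r(\bar\alpha(\lambda))\dd\lambda\leq\sum_au_a\int_\R e_a^+ +(1+\eps)c(f),
\]
and the claim follows from~\eqref{eq:requirement}.
\end{proof}

We now build a profile that collects almost all of $u_a\int e_a^+$.
Let
\[
\sigma_a(\lambda)\define\min\bigl\{1,\,e_a(\lambda)^+/\eta\bigr\}
\qquad\text{and}\qquad
\kappa_a(\lambda)\define\mathbb{E}\bigl[\sigma_a(\chi_\xi(\lambda))\,\chi_\xi'(\lambda)\bigr].
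\]
Then $0\leq\kappa_a\leq\mathbb{E}[\chi'_\xi]=1$.

\begin{definition}[Response]
The \emph{response} to $\varphi$ is the profile $z^\varphi$ given by
\[
z^\varphi_a(\theta)\define
\begin{cases}
u_a\max\{\kappa_a(\lambda)\mid p_{a,\theta}\leq\lambda\leq q_{a,\theta}\}&\text{if }p_{a,\theta}\leq q_{a,\theta},\\
u_a\min\{\kappa_a(\lambda)\mid q_{a,\theta}\leq\lambda\leq p_{a,\theta}\}&\text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:response}
The map $\varphi\mapsto z^\varphi$ is continuous, and every potential satisfies
\[
\Psi(\varphi,z^\varphi)+c(z^\varphi)\leq(1+2\eps)\OPT.
\]
\end{lemma}

\begin{proof}
The function $\kappa_a$ is jointly continuous in $\lambda$ and $\varphi$, and the two expressions in the definition agree when $p_{a,\theta}=q_{a,\theta}$.
This proves continuity.

Fix an arc and a slot, and write $p\define p_{a,\theta}$ and $q\define q_{a,\theta}$.
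With oriented integrals, both cases of the definition give
\[
z^\varphi_a(\theta)(q-p)\geq u_a\int_p^q\kappa_a
=u_a\,\mathbb{E}\Bigl[\int_{\chi_\xi(p)}^{\chi_\xi(q)}\sigma_a\Bigr]
=u_a\int_\R\sigma_a(\lambda)\bigl(\Pr[\chi_\xi(p)\leq\lambda]-\Pr[\chi_\xi(q)\leq\lambda]\bigr)\dd\lambda .
\]
We have $\sigma_ae_a\geq e_a^+-\eta$, and $e_a$ vanishes outside $[-2\Lambda,2\Lambda]$.
Summing over the slots of $a=(v,w)$ therefore yields
\[
\sum_{\theta\in\Theta_a}z^\varphi_a(\theta)\bigl(\varphi_v(\theta)-\varphi_w(\theta+\tau_a)-c_a\bigr)
\geq u_a\int_\R\sigma_ae_a\geq u_a\int_\R e_a^+-4u_a\Lambda\eta .
\]
Dropping the positive parts in $\Psi$ can only increase it.
Together with Lemma~\ref{lem:duality}, we get
\[
\Psi(\varphi,z^\varphi)+c(z^\varphi)\leq\sum_sb(s)y_s-\sum_au_a\int_\R e_a^+ +4\Gamma\Lambda\eta
\leq(1+\eps)\OPT+\Gamma\eta+4\Gamma\Lambda\eta .
\]
The last two terms sum to $\Gamma^{-9}+4\Gamma^{-2}\leq\eps\leq\eps\OPT$.
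\end{proof}

\section{Profiles with Few Pieces}\label{sec:structure}

We call a set $Q$ \emph{flat} for a nonnegative function $g$ if $\sup_Qg\leq(1+5\eps)\inf_Qg+3\eta$.

\begin{lemma}\label{lem:flat}
There is a bound $K=\bigO(k\eps^{-2}\log^2\Gamma)$ with the following property.
For every potential $\varphi$ and every arc $a$, the set $\Theta_a$ can be partitioned into at most $K$ intervals that are flat for $z^\varphi_a/u_a$.
\end{lemma}

\begin{proof}
We first partition $[-\Lambda,\Lambda]$ into intervals that are flat for $\kappa_a$.
Let $\lambda_0\define-\Lambda$ and $\lambda_{j+1}\define\lambda_j+\eps d(\lambda_j)/2$.
Since $|d'|\leq1$, the ratio $d(\lambda)/d(\lambda_j)$ lies in $[1-\eps/2,\,1+\eps/2]$ for $\lambda\in[\lambda_j,\lambda_{j+1}]$.
Each such interval thus contributes at least $\eps/3$ to the integral of $1/d$.
By~\eqref{eq:d}, the first $\bigO(k\eps^{-1}\log\Gamma)$ of them cover $[-\Lambda,\Lambda]$.

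For $\lambda\in[\lambda_j,\lambda_{j+1}]$, we have $\lambda-\eps d(\lambda)\leq\lambda_j$.
We split the averaging window at $\lambda_j$ and set
\[
g^-(\lambda)\define\frac1{2\eps d(\lambda_j)}\int_{\lambda-\eps d(\lambda)}^{\lambda_j}\sigma_a,
\qquad
g^+(\lambda)\define\frac1{2\eps d(\lambda_j)}\int_{\lambda_j}^{\lambda+\eps d(\lambda)}\sigma_a .
\]
Both functions take values in $[0,1]$.
Since $\lambda\mp\eps d(\lambda)$ is increasing in $\lambda$, the function $g^-$ is nonincreasing and $g^+$ is nondecreasing.
The point $\chi_\xi(\lambda)$ is uniform on the window, and $\chi'_\xi\in[1-\eps,1+\eps]$.
Hence $g\define g^-+g^+$ satisfies
\begin{equation}\label{eq:sandwich}
\frac{1-\eps}{1+\eps/2}\,g(\lambda)\leq\kappa_a(\lambda)\leq\frac{1+\eps}{1-\eps/2}\,g(\lambda).
\end{equation}
We subdivide $[\lambda_j,\lambda_{j+1}]$ wherever $g^-$ or $g^+$ passes a threshold $\eta(1+\eps)^i$ with $i\in\N_0$.
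By monotonicity, this creates $\bigO(\eps^{-1}\log\Gamma)$ parts, and on each of them $\sup g\leq(1+\eps)\inf g+2\eta$.
For $\eps\leq1/10$, it follows from~\eqref{eq:sandwich} that each part is flat for $\kappa_a$.
In total, we obtain a partition of $[-\Lambda,\Lambda]$ into $K_0=\bigO(k\eps^{-2}\log^2\Gamma)$ flat parts.

The sequences $p_{a,\theta}$ and $q_{a,\theta}$ are nondecreasing in $\theta$.
So $\Theta_a$ splits into at most $K\define2K_0$ intervals on which neither sequence changes its part.
Consider one such interval.
If both sequences lie in the same part $Q$, then $z^\varphi_a/u_a$ stays between $\inf_Q\kappa_a$ and $\sup_Q\kappa_a$.
Otherwise, the order of $p_{a,\theta}$ and $q_{a,\theta}$ is fixed, and so is the list of parts $Q$ that meet the segment between them.
If $p_{a,\theta}<q_{a,\theta}$, then $z_a^\varphi/u_a$ stays between $\max_Q\inf_Q\kappa_a$ and $\max_Q\sup_Q\kappa_a$.
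If $p_{a,\theta}>q_{a,\theta}$, it stays between $\min_Q\inf_Q\kappa_a$ and $\min_Q\sup_Q\kappa_a$.
In all three cases, the interval is flat.
\end{proof}

Each response is thus close to a profile with few pieces, but it need not be feasible.
The minimax theorem would only give a nearly feasible \emph{average} of responses, which can again have many pieces.
Continuity lets us obtain a single response instead.

\begin{theorem}[Structure Theorem]\label{thm:structure}
There is a feasible profile $z^*$ with $c(z^*)\leq(1+10\eps)\OPT$ that has at most $K=\bigO(k\eps^{-2}\log^2\Gamma)$ pieces on each arc.
\end{theorem}

\begin{proof}
Assign to each potential $\varphi$ the set of potentials that maximize $\Psi(\,\cdot\,,z^\varphi)$.
This set is nonempty and convex, and the correspondence has a closed graph by Lemma~\ref{lem:response}.
By Kakutani's fixed point theorem~\cite{Kak41}, some potential $\varphi$ maximizes $\Psi(\,\cdot\,,z)$ for its own response $z\define z^\varphi$.

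Comparing $\varphi$ with the zero potential gives $\Psi(\varphi,z)\geq0$.
Lemma~\ref{lem:response} then shows $c(z)\leq(1+2\eps)\OPT$.
Comparing $\varphi$ with $\varphi^\alpha$ and using~\eqref{eq:cutpotential}, we find for every integral cut $\alpha$ that
\begin{equation}\label{eq:almost}
r(\alpha)-z(\alpha)\leq\frac{\Psi(\varphi,z)}{\Lambda}\leq\frac{2\,\OPT}{\Lambda}\leq\Gamma^{-3}.
\end{equation}
On each interval $I$ from Lemma~\ref{lem:flat}, let $z^*_a$ have the constant value $\min\{u_a,\ \max_Iz_a+\Gamma^{-3}\}$.
Then $z^*\geq z$, and $z^*$ has at most $K$ pieces per arc.

Let $\alpha$ be an integral cut.
If $z^*$ agrees with $u$ on all slots that $\alpha$ contains, then $z^*(\alpha)=u(\alpha)\geq r(\alpha)$.
Otherwise, one of these slots has gained at least $\Gamma^{-3}$, and $z^*(\alpha)\geq r(\alpha)$ follows from~\eqref{eq:almost}.
Hence $z^*$ is feasible.
Finally, flatness gives
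\[
c(z^*)\leq(1+5\eps)c(z)+T\sum_ac_a\bigl(3\eta u_a+\Gamma^{-3}\bigr)\leq(1+8\eps)\OPT+2\eps\leq(1+10\eps)\OPT. \qedhere
\]
\end{proof}

\section{A Search for Feasible Profiles}\label{sec:algorithm}

Theorem~\ref{thm:structure} does not tell us where the pieces of $z^*$ lie.
We therefore keep a weight for every dyadic interval and let violated cuts direct the weight to the right ones.

A \emph{block} is a pair $i=(a,I)$, where $c_a>0$ and $I\subseteq\Theta_a$ has the form $\{j2^t,\dots,(j+1)2^t-1\}$ with $j,t\in\N_0$.
There are at most $2mT$ blocks.
Let $g_i$ be the vector with value $1/(c_a|I|)$ on the slots $I$ of $a$ and value zero on all other slots, so that $g_i$ has cost one.
Every interval of slots is a disjoint union of at most $2(\lfloor\log_2T\rfloor+1)$ dyadic intervals.
On the arcs with positive cost, $z^*$ is thus a nonnegative combination of at most
\[
P\define2mK(\lfloor\log_2T\rfloor+1)
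\]
vectors $g_i$.
Algorithm~\ref{alg:search} uses the parameters
\[
M\define\frac{4P}{\eps},\qquad\beta\define\frac{\eps}{4M},\qquad R\define\Bigl\lceil\frac{64P\ln(2mT)}{\eps^3}\Bigr\rceil .
\]

\begin{algorithm}[ht]
\caption{Search for a Feasible Profile}\label{alg:search}
\KwData{A feasible instance $(\dnet,b,T)$, accuracy $\eps$, budget $D>0$}
\KwResult{A transshipment of cost at most $(1+\eps)^2D$, or failure}
$W_i\gets1$ for every block $i$\;
\For{$R+1$ rounds}{
$\pi_i\gets W_i/\sum_jW_j$ for every block $i$, and $h\gets(1+\eps)^2D\sum_i\pi_ig_i$\;
$z_a\gets\min\{u_a,h_a\}$ if $c_a>0$, and $z_a\gets u_a$ if $c_a=0$\;
Apply Lemma~\ref{lem:oracle} to $z$\;
\lIf{it yields a transshipment $f\leq z$}{\Return $f$}
$\alpha\gets$ the violated cut\;
$U\gets\{(a,\theta)\mid c_a>0,\ \theta\in J_a(\alpha),\ h_a(\theta)<u_a\}$\;
$\ell_i\gets$ sum of $g_i$ over $U$ for every block $i$, and $\mu\gets\sum_i\pi_i\ell_i$\;
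$\gamma_i\gets\min\{M,\ \ell_i/\mu\text{ rounded down to a multiple of }\eps/2\}$ for every block $i$\;
$W_i\gets(1+\beta\gamma_i)W_i$ for every block $i$\;
}
\Return failure\;
\end{algorithm}

The set $U$ is never empty, as otherwise $z(\alpha)=u(\alpha)\geq r(\alpha)$.
Every slot of an arc with positive cost forms a block, so $\mu>0$ and the update is well defined.
A returned transshipment costs at most $c(z)\leq c(h)=(1+\eps)^2D$.

\begin{lemma}\label{lem:success}
If $D\geq(1+10\eps)\OPT$, then Algorithm~\ref{alg:search} returns a transshipment.
\end{lemma}

\begin{proof}
Write the profile $z^*$ from Theorem~\ref{thm:structure}, restricted to the arcs with positive cost, as a combination of at most $P$ vectors $g_i$.
The coefficients sum to $c(z^*)\leq D$.
Increase each of them by at least $\eps D/P$ so that their sum becomes $(1+\eps)D$, and normalize.
This gives a probability distribution $\pi^*$ on the blocks whose nonzero entries are at least $\eps/(2P)$, and which satisfies $z^*\leq(1+\eps)D\sum_i\pi^*_ig_i$ on the arcs with positive cost.

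Consider a round that finds a violated cut $\alpha$, so that $z(\alpha)<r(\alpha)\leq z^*(\alpha)$.
On the slots of $\alpha$ outside $U$, we have $z=u\geq z^*$.
On $U$, we have $z=h$.
The sum of $h$ over $U$ is therefore smaller than that of $z^*$, which implies
\begin{equation}\label{eq:margin}
(1+\eps)\mu<\sum_i\pi^*_i\ell_i .
\end{equation}
We claim that
\begin{equation}\label{eq:gains}
\sum_i\pi_i\gamma_i\leq1\qquad\text{and}\qquad\sum_i\pi^*_i\gamma_i\geq1+\eps/2 .
\end{equation}
The first inequality follows from $\gamma_i\leq\ell_i/\mu$.
If $\gamma_i=M$ for some block with $\pi^*_i>0$, then this block alone contributes at least $2$ to the second sum.
Otherwise, $\gamma_i\geq\ell_i/\mu-\eps/2$ for all such blocks, and the second inequality follows from~\eqref{eq:margin}.

Now consider the quantity $\sum_i\pi^*_i\ln\pi_i$.
It starts at $-\ln(2mT)$ or higher and is never positive.
Since $\beta\gamma_i\leq\eps/4$, we have $\ln(1+\beta\gamma_i)\geq(1-\eps/8)\beta\gamma_i$.
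By~\eqref{eq:gains}, each update increases the quantity by
\[
\sum_i\pi^*_i\ln(1+\beta\gamma_i)-\ln\Bigl(1+\beta\sum_i\pi_i\gamma_i\Bigr)
\geq\beta\Bigl(1-\frac\eps8\Bigr)\Bigl(1+\frac\eps2\Bigr)-\beta
\geq\frac{\beta\eps}{4}=\frac{\eps^3}{64P}.
\]
Hence there are at most $R$ updates.
\end{proof}

Although the number of blocks is exponential, only few of them need to be distinguished.

\begin{lemma}\label{lem:runtime}
Algorithm~\ref{alg:search} can be implemented in time polynomial in $1/\eps$ and in the encoding lengths of the instance and of $D$.
\end{lemma}

\begin{proof}
For each arc with positive cost, we maintain a partition of $\Theta_a$ into dyadic intervals, called \emph{leaves}.
Initially, these are the maximal dyadic intervals in $\Theta_a$.
We keep the invariant that all blocks inside the same leaf have the same weight.
Every other block is a union of at least two leaves, and there are fewer such blocks than leaves.
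We store their weights explicitly, together with one weight per leaf.

A slot in a leaf of size $2^t$ lies in exactly one block of each size $2^0,\dots,2^t$ inside this leaf.
Thus $h$ and $z$ are constant on each leaf.
The leaf contains $2^{t+1}-1$ blocks, so all sums over blocks can be computed from the stored weights.

After receiving $\alpha$, we halve leaves until each interval $J_a(\alpha)$ is a union of leaves.
This adds $\bigO(\log T)$ leaves per arc.
Afterwards, $U$ is a union of leaves.
For all blocks inside one leaf, $\ell_i$ then has the same value, namely $0$ or $1/c_a$, and the update preserves the invariant.

Consequently, $z$ never has more than $\bigO(mR\log(2T))$ pieces.
The factors $1+\beta\gamma_i$ are rationals with a fixed common denominator, so the encoding length of the weights grows only linearly with the number of rounds.
Since $R$ is polynomial, the claim follows from Lemma~\ref{lem:oracle}.
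\end{proof}

This brings us to the main result.

\begin{theorem}\label{thm:main}
Given a feasible instance $(\dnet,b,T)$ and $\eps>0$, a transshipment with time horizon $T$ and cost at most $(1+\eps)\OPT$ can be computed deterministically in time polynomial in $1/\eps$ and the encoding length of the instance.
\end{theorem}

\begin{proof}
First apply Lemma~\ref{lem:oracle} to the profile that equals $u_a$ on the arcs of cost zero and vanishes elsewhere.
If this yields a transshipment, it is optimal.
Otherwise, Lemma~\ref{lem:cut} excludes a transshipment of cost zero, so $\OPT\geq1$.

We may assume $\eps\leq1/10$ and $1/\eps\in\N$.
Run Algorithm~\ref{alg:search} for $D=(1+\eps)^j$ with $j=0,1,\dots$ until it succeeds.
By Lemma~\ref{lem:success}, this happens after $\bigO(\eps^{-1}\log\Gamma)$ runs, with $D\leq(1+\eps)(1+10\eps)\OPT$.
The resulting cost is at most $(1+\eps)^3(1+10\eps)\OPT\leq(1+17\eps)\OPT$.
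Rescaling $\eps$ and applying Lemma~\ref{lem:runtime} completes the proof.
\end{proof}

\begin{corollary}
There is an FPTAS for finding a cheapest quickest transshipment and for finding a cheapest maximum flow over time.
Theorem~\ref{thm:main} also holds if capacities and costs are step functions of time with integral values and breakpoints.
\end{corollary}

\begin{proof}
Compute the minimum time horizon~\cite{HT00,SST22} or the maximum flow value~\cite{FF62}, and apply Theorem~\ref{thm:main}.
If fractional horizons are allowed, the minimum is a rational of polynomial encoding length, and we multiply $\tau$, $b$ and $T$ by its denominator.
For the last claim, use the construction in Appendix~\ref{apx:windows} and put the cost of each piece on the arc $(w',w)$.
It translates transshipments in both directions without changing their cost.
\end{proof}

\section{Integral Transshipments}\label{sec:integral}

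Theorem~\ref{thm:main} approximates the cost of a cheapest integral transshipment, because this cost equals $\OPT$.
An integral flow itself is available at an additive loss.
Round the final profile up to integers and apply Lemma~\ref{lem:oracle} once more.
The result is integral and costs at most $(1+\eps)\OPT+T\sum_ac_a$.

The algorithms in~\cite{HT00,ABBG25} return integral step functions with polynomially many pieces.
With costs, such flows cannot achieve any constant approximation ratio.

\begin{proposition}\label{prop:integral}
For all integers $L\geq2$ and $N\geq8$, there is an instance with four arcs and encoding length $\bigO(\log(NL))$ in which every integral transshipment with at most $N/2$ pieces per arc costs at least $(L/3)\OPT$.
\end{proposition}

\begin{proof}
Take arcs $(s,v)$ and $(w,t)$ with transit time and cost zero.
Connect $v$ to $w$ by a fast arc with transit time $0$ and cost $1$, and by a slow arc with transit time $L$ and cost $0$.
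All capacities are one.
Let $T\define NL+1$ and $b(s)=-b(t)\define T-L+1$.

Send one unit over the fast arc in each slot $jL$ with $0\leq j\leq N$.
Send one unit over the slow arc in each slot $jL+i$ with $0\leq j\leq N-2$ and $1\leq i<L$.
These are $T-L+1$ units with distinct departure times and distinct arrival times, so $\OPT\leq N+1$.

In any transshipment, at most $\theta$ units have left $s$ by time $\theta$, and at least $b(s)-(T-\theta)$ units have reached $t$.
So at most $L-1$ units are on the slow arc at any time.
A piece with rate one on this arc therefore has length at most $L-1$.
With at most $N/2$ pieces, the fast arc has to carry at least $T-L+1-N(L-1)/2\geq(N/2-1)L\geq(N+1)L/3$ units.
\end{proof}

\section{Conclusion and Outlook}

We have shown that the cost of a transshipment over time can be approximated arbitrarily well in polynomial time without giving up any constraint.
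Together with the known hardness results, this settles the approximability of the minimum cost quickest transshipment problem for fractional flows with storage.

Three questions remain.
First, the polynomial in Theorem~\ref{thm:main} has high degree.
Computing the fixed point in Theorem~\ref{thm:structure} more directly could reduce it substantially.
Second, our flows wait at intermediate nodes, and we do not know whether waiting can be removed while keeping the description short.
Third, Proposition~\ref{prop:integral} rules out step functions for integral flows, but the good flow in its proof is periodic.
It is open whether an FPTAS for integral flows exists if the output may contain periodic patterns.

\appendix
\section{Treatment of Time-Dependent Capacities}\label{apx:windows}

This section proves Lemma~\ref{lem:oracle}, following the idea of Hoppe and Tardos~\cite{HT00}.
After multiplying $z$ and $b$ by a common denominator, we may assume that $z$ is integral.

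We replace each arc $a=(v,w)$ by one gadget for each piece of $z_a$ with positive value.
Let the piece have value $\rho$ on the time interval $[t_1,t_2)$.
Its gadget consists of two nodes $v'$ and $w'$, a source $s'$ with supply $\rho(t_2-t_1)$, a sink $s''$ with the same demand, and the following arcs:
\begin{center}
\begin{tabular}{l|ccccc}
arc & $(s',w')$ & $(v',s'')$ & $(w',v')$ & $(v,v')$ & $(w',w)$\\ \hline
capacity & $\rho$ & $\rho$ & $\infty$ & $\infty$ & $\infty$\\
transit time & $t_1$ & $T-t_2$ & $0$ & $0$ & $\tau_a$
\end{tabular}
\end{center}
Here, $\infty$ stands for an integer larger than the total supply of the new instance.
Flow at rate $x\leq\rho$ on the piece corresponds to rate $x$ on $(v,v')$ and $(w',w)$, and to rate $\rho-x$ on $(w',v')$.
We apply Theorem~\ref{thm:ht} to the new instance and treat its two outcomes in turn.
For a fixed gadget, let $[\theta]$ denote the point of $[t_1,t_2]$ closest to $\theta$.

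\paragraph{Cuts.}
Suppose that we obtain a cut $\alpha$ whose capacity is smaller than its requirement.
It contains no slot of an arc with infinite capacity.
Thus, in every gadget,
\[
\alpha_{v'}\leq\alpha_v,\qquad\alpha_{v'}\leq\alpha_{w'},\qquad\alpha_w-\tau_a\leq\alpha_{w'} .
\]
We bound the contribution of the gadget to capacity minus requirement.
The source $s'$ and its arc contribute $\rho(\alpha_{w'}-t_1)^+-\rho(t_2-t_1)$ if $\alpha_{s'}=0$, and a nonnegative amount otherwise.
In both cases, this is at least $\rho([\alpha_{w'}]-t_2)$.
The sink $s''$ and its arc contribute $\rho(t_2-\alpha_{v'})^+$ if $\alpha_{s''}=T$, and at least $\rho(t_2-t_1)$ otherwise.
In both cases, this is at least $\rho(t_2-[\alpha_{v'}])$.
The total is therefore at least
\[
\rho\bigl([\alpha_{w'}]-[\alpha_{v'}]\bigr)\geq\rho\bigl([\alpha_w-\tau_a]-[\alpha_v]\bigr)^+ ,
\]
which is the contribution of the piece to $z(\alpha)$.
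Hence the restriction of $\alpha$ to $V$ is a violated cut for $z$.

\paragraph{Flows.}
Suppose that we obtain a transshipment.
In a fixed gadget, let $F^{\mathrm{in}}$, $F^{\mathrm{out}}$ and $F^{\mathrm{idle}}$ be the cumulative flows entering $(v,v')$, $(w',w)$ and $(w',v')$, respectively.
Since $v'$ and $w'$ end with empty inventories, $F^{\mathrm{in}}(T)=F^{\mathrm{out}}(T)$.
By time $\theta$, at most $\rho([\theta]-t_1)$ units have reached $w'$.
By time $\theta'$, at least $\rho([\theta']-t_1)$ units have left $v'$, as otherwise $s''$ would miss its demand.
For $0\leq\theta'\leq\theta\leq T$, nonnegativity of the two inventories thus gives
\[
F^{\mathrm{out}}(\theta)\leq\rho([\theta]-t_1)-F^{\mathrm{idle}}(\theta')\leq F^{\mathrm{in}}(\theta')+\rho\bigl([\theta]-[\theta']\bigr).
\]
Define
\[
G(\theta)\define\min_{0\leq\theta'\leq\theta}\Bigl\{F^{\mathrm{in}}(\theta')+\rho\bigl([\theta]-[\theta']\bigr)\Bigr\}.
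\]
This is the cumulative output of a queue that receives $F^{\mathrm{in}}$ and is served at rate $\rho$ during $[t_1,t_2)$.
It is nondecreasing, has slope at most $\rho$ on $[t_1,t_2)$, and is constant before and after this interval.
It is piecewise linear with polynomially many pieces and can be computed by one sweep.
Moreover, $F^{\mathrm{out}}\leq G\leq F^{\mathrm{in}}$.

Let $F_a$ be the sum of the functions $G$ over all gadgets of $a$.
Compared with the transshipment in the new instance, flow leaves $v$ no earlier and reaches $w$ no later, and the totals agree.
All inventories therefore remain nonnegative, and we obtain a transshipment $f\leq z$.

At integer times, $G$ takes integer values.
Averaging the rates over unit intervals thus makes $f$ integral and at most triples the number of pieces.
Undoing the initial scaling completes the proof. \qed

\end{document}
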